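\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tor}{{\R/\Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of the Cook--Zeitouni theorem]{Maximum of the characteristic
polynomial of a random permutation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cook and Zeitouni showed that, with high probability, the characteristic polynomial
of a uniform $N\times N$ permutation matrix has maximum modulus $N^{x_0+o(1)}$ on the
unit circle, where $x_0\approx 0.652$. We give a short, self-contained proof. We add
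the cycles one at a time, using the Feller coupling, and follow the $L^\beta$ norms of
the partial products. The upper bound comes from a nonnegative martingale. The lower
bound is then deduced from the upper bound, by Parseval's identity and continuity in
$\beta$. The proof needs no Poisson approximation, no division into major and minor
arcs, and no tail estimates at one or two points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $P_N$ be the matrix of a uniformly chosen permutation of $\{1,\dots,N\}$, and let
$\chi_N(z)=\det(zI_N-P_N)$. Write $e(t)=\exp(2\pi i t)$. Each cycle of length $\ell$
contributes a factor $z^\ell-1$ to $\chi_N$, so that
\begin{equation}\label{XN}
X_N(t):=\log|\chi_N(e(t))|=\sum_{\text{cycles }c}\log\big|1-e(|c|\,t)\big|,
\qquad t\in\tor,
\end{equation}
where $|c|$ is the length of $c$. At a fixed $t$ that is not too well approximated by
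rationals, $X_N(t)$ has Gaussian fluctuations of order $\sqrt{\log N}$, as was shown
by Hambly, Keevash, O'Connell and Stark \cite{HKOS}. The maximum over $t$ has order
$\log N$, and its leading constant was found by Cook and Zeitouni \cite{CZ}. To state
their result, put
\begin{equation}\label{def:lambda}
\lambda(\beta)=\log\int_\tor|1-e(u)|^\beta\,du,\qquad
\lambda^*(x)=\sup_{\beta>0}\{\beta x-\lambda(\beta)\},
\end{equation}
and let $x_0\approx0.6524$ be the positive solution of $\lambda^*(x_0)=1$.

\begin{theorem}[{\cite[Theorem 1.2]{CZ}}]\label{thm:main}
As $N\to\infty$,
\[
\frac1{\log N}\sup_{t\in\tor}X_N(t)\longrightarrow x_0\qquad\text{in probability.}
\]
\end{theorem}

The purpose of this paper is to give a simple proof of Theorem \ref{thm:main}. We use
only textbook facts from probability and Fourier series, among them Bernstein's
inequality for trigonometric polynomials.

The proof in \cite{CZ} belongs to the line of work on logarithmically correlated
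fields that starts with Bramson \cite{Bramson} and includes the results for Haar
unitary matrices in \cite{ABB,PZ,CMN}. It counts high points by a truncated second
moment method, and uses the circle method to control arithmetic relations between
them. Recently Lu \cite{Lu} obtained a finer result, which identifies the term of order
$\log\log N$, both conditionally on the number of cycles and under the Ewens measures.
As is explained there, the expansion in the uniform case was conjectured by Cook and
Gu, who proved its analogue for a model with Poisson frequencies and random phases.
Lu's proof also rests on two-point estimates and a second moment argument, combined
with barrier estimates in a random environment. Our method gives only the leading
order.

Three features account for the brevity of the proof.
\begin{enumerate}[(a)]
\item Time is measured by the number of cycles in the Feller coupling. There is then
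no need to condition on cycle counts. The coupling is exact and leaves over a single
cycle, whose effect on the maximum is bounded deterministically.
\item The only arithmetic input is that every integer eventually divides some cycle
length. This suffices because $2<\mathrm e$.
\item The upper bound prevents $|\chi_N|^\beta$ from concentrating on a few short arcs
when $\beta$ is below a critical value. Through Parseval's identity, this determines
the growth of the $L^\beta$ norms, and with it the lower bound.
\end{enumerate}

Several ingredients come from earlier work. The coupling is due to Feller
\cite{Feller} and R\'enyi \cite{Renyi}; see \cite{ABT}, and see \cite{BD} for an
earlier use in the study of permutation matrices. A deterministic treatment of the long
cycles, by the maximum principle, appears in \cite[Lemma 2.4]{Lu}. Point (b) is an
economical form of the observation in \cite[Section 5.1]{CZ} that cycles of length
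divisible by $q$ suppress the field near rationals of denominator $q$. The use of
normalized partition functions goes back to Kahane and Peyri\`ere \cite{KP} and Biggins
\cite{Biggins}. They are combined with convexity in $\beta$ in \cite{BPP}, and
subcritical exponential moments are used to bound a maximum from below in
\cite{CFLW}, among other places. The idea of controlling the increments of a partition
function by the overlap of its Gibbs measure is borrowed from the theory of directed
polymers \cite{CH,CSY}. What appears to be new is the way this idea is carried out in
(c), where the upper bound and a connectedness argument replace the count of high
points.

\subsection{Organization of the paper}
Section \ref{sec:overview} introduces the coupling, states an almost sure version of
Theorem \ref{thm:main}, and outlines the argument. Section \ref{sec:prelim} collects
elementary facts and reduces Theorem \ref{thm:main} to that version. Section
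\ref{sec:step} estimates the effect of adding one cycle. The upper and lower bounds are
proved in Sections \ref{sec:upper} and \ref{sec:lower}.

\subsection{Notation}
We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$ for an absolute constant $C$, and
$f\ll_\beta g$ if $C$ may depend on $\beta$. In almost sure statements, terms $o(k)$
may depend on the realization and on $\beta$. Integrals are over $\tor$ with Lebesgue
measure, and $\wh f(\xi)=\int f(t)e(-\xi t)\,dt$ for $\xi\in\Z$.

\section{Proof overview}\label{sec:overview}

\subsection{Adding one cycle at a time}
Let $\eta_1,\eta_2,\dots$ be independent Bernoulli variables with
$\pr(\eta_n=1)=1/n$. Almost surely infinitely many of them equal one. Denote their
positions by $1=T_0<T_1<T_2<\cdots$, and set
\[
\ell_k=T_k-T_{k-1},\qquad K_N=\max\{k:T_k\le N\},\qquad R_N=N+1-T_{K_N}.
\]
We recall in Lemma \ref{lem:feller} that $\ell_1,\dots,\ell_{K_N},R_N$ are distributed
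as the cycle lengths of $P_N$. We write $\pr_k$ and $\E_k$ for probability and
expectation conditional on $\ell_1,\dots,\ell_k$. The objects of study are the partial
products, their maxima, and their partition functions:
\[
F_k(t)=\prod_{j=1}^k|1-e(\ell_jt)|,\qquad M_k=\max_{t\in\tor}F_k(t),\qquad
Z_k(\beta)=\int F_k(t)^\beta\,dt .
\]

\begin{theorem}\label{thm:as}
Almost surely, $\frac1k\log M_k\to x_0$ as $k\to\infty$.
\end{theorem}

\subsection{Upper bound: a martingale}
The function $F_k$ is the modulus of a trigonometric polynomial of degree less than
$T_k=\mathrm e^{k+o(k)}$, and hence $M_k^\beta\ll_\beta T_kZ_k(\beta)$. We show that
the conditional mean of $Z_{k+1}(\beta)/Z_k(\beta)$ tends to
$\mathrm e^{\lambda(\beta)}$. The exponential growth rate of $M_k$ is therefore at most
$(1+\lambda(\beta))/\beta$. The minimum of this expression is $x_0$, and is attained at
a point $\beta_0$.

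\subsection{Lower bound: a dichotomy for the partition function}
By Parseval's identity, the conditional mean square of
$Z_{k+1}(\beta)/Z_k(\beta)-\mathrm e^{\lambda(\beta)}$ is
$\ll_\beta M_k^\beta/(T_kZ_k(\beta))$. Inserting the upper bound for $M_k$ leaves two
possibilities for each $\beta\in(1,\beta_0)$: the growth rate of $Z_k(\beta)$ either
equals $\lambda(\beta)$, or is at most the strictly smaller number $\beta x_0-1$. The
second is impossible for $\beta$ near $1$, because $Z_k(\beta)\ge1$ and $x_0<1$. The
growth rate is continuous in $\beta$, so it equals $\lambda(\beta)$ all the way to
$\beta_0$. Its slope there is $x_0$, and this slope is a lower bound for the growth
rate of $M_k$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The constant $x_0$}

\begin{lemma}\label{lem:x0}
The equation $\lambda^*(x_0)=1$ has a unique positive solution, and $x_0<1$. There is
$\beta_0>1$ such that $\lambda'(\beta_0)=x_0$ and such that
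\begin{equation}\label{def:delta}
\delta(\beta):=1+\lambda(\beta)-\beta x_0
\end{equation}
vanishes at $\beta_0$ and is positive at every other $\beta>0$.
\end{lemma}

\begin{proof}
For $U$ uniform on $\tor$, the variable $\log|1-e(U)|$ is centered, nonconstant and
bounded above. Its cumulant generating function $\lambda$ is thus nonnegative, smooth
and strictly convex on $(0,\infty)$. The ratio $(1+\lambda(\beta))/\beta$ tends to
$\infty$ as $\beta\to0$, and to $\log2$ as $\beta\to\infty$. It is less than $\log 2$
for large $\beta$, since
$\lambda(\beta)-\beta\log2=\log\int|\sin\pi u|^\beta du\to-\infty$. Hence it attains a
minimum $x\in(0,\log2)$ at some $\beta_0\ge1/x>1$.

The line $\beta\mapsto\beta x-1$ lies below $\lambda$ and touches it at $\beta_0$. It
follows that $\lambda^*(x)=1$ and $\lambda'(\beta_0)=x$, and strict convexity excludes
any other point of contact. Finally, $\lambda^*$ is convex and $\lambda^*(0)=0$, so
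$\lambda^*$ takes the value $1$ only once on $(0,\infty)$.
\end{proof}

\subsection{Distribution of the cycle lengths}

The following facts about the Feller coupling are standard. We include their proofs.

\begin{lemma}\label{lem:feller}\leavevmode
\begin{enumerate}[\upshape(i)]
\item The variable $R_N$ is uniform on $\{1,\dots,N\}$, and the multiset
$\{\ell_1,\dots,\ell_{K_N},R_N\}$ has the law of the multiset of cycle lengths of
$P_N$.
\item Almost surely, $K_N/\log N\to1$ and $T_k=\mathrm e^{k+o(k)}$.
\item The probabilities $p_k(\ell):=\pr_k(\ell_{k+1}=\ell)$ decrease in $\ell\ge1$ and
are at most $1/T_k$.
\item Almost surely, every positive integer divides some $\ell_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The multiset consists of the gaps between consecutive ones in the word
$\eta_1\cdots\eta_N1$. For $1\le m\le N$, the event
$\{T_{K_N}=m\}=\{\eta_m=1,\ \eta_{m+1}=\dots=\eta_N=0\}$ has probability
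$\frac1m\prod_{n=m+1}^N\frac{n-1}n=\frac1N$ and is independent of
$\eta_1,\dots,\eta_{m-1}$. On this event, the gaps other than $R_N$ are those of
$\eta_1\cdots\eta_{m-1}1$, where $m-1=N-R_N$. A uniform permutation obeys the same
recursion: the cycle containing $1$ has uniform length, and given this cycle the other
points are permuted uniformly. The claim follows by induction on $N$.

(ii) We have $K_N=\eta_2+\dots+\eta_N$ and
$\sum_{n\ge2}\Var(\eta_n)/\log^2n<\infty$. Kolmogorov's strong law gives
$K_N/\log N\to1$. For the second assertion take $N=T_k$.

(iii) By independence,
\[
\pr_k(\ell_{k+1}\ge\ell)=\prod_{T_k<n<T_k+\ell}\frac{n-1}n=\frac{T_k}{T_k+\ell-1},
\qquad\text{so}\qquad p_k(\ell)=\frac{T_k}{(T_k+\ell-1)(T_k+\ell)}.
\]

(iv) Fix $q\ge1$. Since $p_k$ is decreasing,
\[
\pr_k(q\text{ divides }\ell_{k+1})=\sum_{a\ge1}p_k(aq)
\ge\frac1q\,\pr_k(\ell_{k+1}\ge q)\ge\frac1{q^2}.
\]
Thus $q$ divides none of $\ell_1,\dots,\ell_k$ with probability at most
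$(1-q^{-2})^k$, which tends to zero.
\end{proof}

\subsection{Bernstein's inequality and the last cycle}

Bernstein's inequality \cite[Chapter X]{Zygmund} states that
$\|G'\|_\infty\le2\pi d\,\|G\|_\infty$ whenever $G(t)=\sum_{|m|\le d}c_me(mt)$.

\begin{lemma}\label{lem:bern}
For all $k\ge0$ and $\beta\ge1$,
\begin{equation}\label{ZM}
1\le Z_k(\beta)\le2^{\beta k},\qquad M_k^\beta\ll_\beta T_kZ_k(\beta).
\end{equation}
Moreover, for all $N\ge1$,
\begin{equation}\label{last}
\frac{R_N}{2\pi N}\,M_{K_N}\le\max_{t\in\tor}F_{K_N}(t)\,|1-e(R_Nt)|\le2M_{K_N}.
\end{equation}
\end{lemma}

\begin{proof}
We have $F_k=|G|\le2^k$, where $G(t)=\prod_{j\le k}(1-e(\ell_jt))$ has degree $T_k-1$
and integral $1$. Jensen's inequality gives $Z_k(\beta)\ge|\int G|^\beta=1$. By
Bernstein's inequality, $F_k\ge M_k/2$ on the closed interval of length
$1/(2\pi T_k)$ centered at a maximizer. This proves \eqref{ZM}.

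When $k=K_N$ we have $T_k\le N$, so this interval contains a closed interval $I$ of
length $1/(2\pi N)$. As $t$ ranges over $I$, the point $R_Nt$ covers a closed interval
of length $s=R_N/(2\pi N)<1$. For some $t\in I$ it is therefore at distance at least
$s/2$ from $\Z$, and then $|1-e(R_Nt)|\ge2\sin(\pi s/2)\ge2s$. This gives the lower
bound in \eqref{last}. The upper bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:as}]
By \eqref{XN} and Lemma \ref{lem:feller}(i), $\sup_tX_N(t)$ has the same law as the
logarithm of the middle term of \eqref{last}. That logarithm is
\[
\log M_{K_N}+O\big(1+\log(N/R_N)\big).
\]
The error term is tight, since $\pr(R_N\le\varepsilon N)\le\varepsilon$ for every
$\varepsilon>0$. By Theorem \ref{thm:as} and Lemma \ref{lem:feller}(ii),
$\log M_{K_N}/\log N\to x_0$ almost surely.
\end{proof}

\section{Fourier expansion and moment bounds for one step}\label{sec:step}

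Fix $\beta>1$ and abbreviate $Z_k=Z_k(\beta)$. Both halves of Theorem \ref{thm:as} come
from the following estimates for
\[
D_k:=\frac{Z_{k+1}}{Z_k}-\mathrm e^{\lambda(\beta)}.
\]

\begin{prop}\label{prop:step}
Almost surely,
\begin{equation}\label{mean}
\E_kD_k\longrightarrow0\qquad\text{as }k\to\infty,
\end{equation}
and for every $k\ge0$,
\begin{equation}\label{square}
\E_kD_k^2\ll_\beta\frac{M_k^\beta}{T_kZ_k}.
\end{equation}
\end{prop}

\begin{proof}
The function $\phi(u)=|1-e(u)|^\beta$ is Lipschitz on $\tor$. Hence
$\sum_\xi\xi^2|\wh\phi(\xi)|^2<\infty$, and $\sum_\xi|\wh\phi(\xi)|<\infty$ by
Cauchy--Schwarz. Also $\wh\phi(0)=\mathrm e^{\lambda(\beta)}$. Let
$g_k=F_k^\beta/Z_k$, which is an even probability density on $\tor$. Expanding $\phi$
in the identity $Z_{k+1}/Z_k=\int\phi(\ell_{k+1}t)g_k(t)\,dt$, we obtain
\begin{equation}\label{expand}
D_k=\sum_{\xi\ne0}\wh\phi(\xi)\,\wh g_k(\xi\ell_{k+1}).
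\end{equation}

We first prove \eqref{square}. For $\xi\ne0$, Lemma \ref{lem:feller}(iii) and
Parseval's identity give
\[
\E_k|\wh g_k(\xi\ell_{k+1})|^2\le\frac1{T_k}\sum_{m\in\Z}|\wh g_k(m)|^2
=\frac1{T_k}\int g_k^2\le\frac{\|g_k\|_\infty}{T_k}=\frac{M_k^\beta}{T_kZ_k}.
\]
Now apply Minkowski's inequality to \eqref{expand}.

For \eqref{mean}, fix a realization for which parts (ii) and (iv) of Lemma
\ref{lem:feller} hold. By \eqref{expand},
\[
\E_kD_k=\sum_{\xi\ne0}\wh\phi(\xi)\,c_k(\xi),\qquad\text{where}\quad
c_k(\xi)=\int g_k(t)\sum_{\ell\ge1}p_k(\ell)e(\xi\ell t)\,dt.
\]
Since $|c_k(\xi)|\le1$, by dominated convergence it is enough to show that
$c_k(\xi)\to0$ for each fixed $\xi\ne0$. As $p_k$ is decreasing, for $|w|=1$ we have
\begin{equation}\label{abel}
\Big|(1-w)\sum_{\ell\ge1}p_k(\ell)w^\ell\Big|
=\Big|p_k(1)w-\sum_{\ell\ge2}\big(p_k(\ell-1)-p_k(\ell)\big)w^\ell\Big|
\le2p_k(1)\le\frac2{T_k}.
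\end{equation}
Choose $j$ such that $\xi$ divides $\ell_j$. Then
$|1-e(\ell_jt)|\le\ell_j|1-e(\xi t)|$, and so
\[
F_k(t)\le2^{k-1}\ell_j\,|1-e(\xi t)|\qquad\text{for all }k\ge j,\ t\in\tor.
\]
Apply this to one factor $F_k$ in $g_k=F_k^\beta/Z_k$, and use \eqref{abel} with
$w=e(\xi t)$. The result is
\[
|c_k(\xi)|\le\frac{2^k\ell_j}{T_k}\cdot\frac1{Z_k}\int F_k^{\beta-1}
\le\frac{2^k\ell_j}{T_k},
\]
because $\int F_k^{\beta-1}\le Z_k^{1-1/\beta}\le Z_k$ by H\"older's inequality and
\eqref{ZM}. Since $T_k=\mathrm e^{k+o(k)}$ and $2<\mathrm e$, the right-hand side tends
to zero.
\end{proof}

\section{Proof of Theorem \ref{thm:as} (upper bound)}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Almost surely, $\limsup_{k\to\infty}\frac1k\log M_k\le x_0$.
\end{theorem}

\begin{proof}
Take $\beta=\beta_0$ and put $r_k=\E_k(Z_{k+1}/Z_k)>0$. The sequence
$Z_k/(r_0\cdots r_{k-1})$ is a nonnegative martingale of mean one, so it is almost
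surely bounded. By \eqref{mean}, $r_k\to\mathrm e^{\lambda(\beta_0)}$ almost surely,
and therefore $Z_k\le\mathrm e^{\lambda(\beta_0)k+o(k)}$. From \eqref{ZM}, Lemma
\ref{lem:feller}(ii) and Lemma \ref{lem:x0} we conclude that
\[
M_k^{\beta_0}\ll T_kZ_k\le\mathrm e^{(1+\lambda(\beta_0))k+o(k)}
=\mathrm e^{\beta_0x_0k+o(k)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:as} (lower bound)}\label{sec:lower}

The next result completes the proof of Theorem \ref{thm:as}, and hence that of Theorem
\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Almost surely, $\liminf_{k\to\infty}\frac1k\log M_k\ge x_0$.
\end{theorem}

We deduce it from the following proposition, which is proved in Section
\ref{sec:cont}.

\begin{prop}[Growth of the partition function]\label{prop:free}
Almost surely, $\frac1k\log Z_k(\beta)\to\lambda(\beta)$ for every rational
$\beta\in(1,\beta_0)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
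Let $\beta<\gamma$ be rationals in $(1,\beta_0)$. Since
$Z_k(\gamma)\le M_k^{\gamma-\beta}Z_k(\beta)$, Proposition \ref{prop:free} and the
convexity of $\lambda$ give
\[
\liminf_{k\to\infty}\frac1k\log M_k
\ge\frac{\lambda(\gamma)-\lambda(\beta)}{\gamma-\beta}\ge\lambda'(\beta).
\]
Let $\beta\uparrow\beta_0$, and recall that $\lambda'(\beta_0)=x_0$.
\end{proof}

\subsection{The dichotomy}

Recall from Lemma \ref{lem:x0} that $\delta(\beta)=1+\lambda(\beta)-\beta x_0$ is
positive on $(1,\beta_0)$.

\begin{lemma}\label{lem:dich}
Fix $\beta\in(1,\beta_0)$ and let $W_k=\mathrm e^{-\lambda(\beta)k}Z_k(\beta)$. Almost
surely, one of the following holds:
\begin{enumerate}[\upshape(A)]
\item $W_k$ converges to a limit in $(0,\infty)$;
\item $W_k\le\mathrm e^{-\delta(\beta)k+o(k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{square} and the conditional Markov inequality, the event
$\{D_k^2>k^2M_k^\beta/(T_kZ_k)\}$ has probability $\ll_\beta k^{-2}$. By the
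Borel--Cantelli lemma, Theorem \ref{thm:upper} and Lemma \ref{lem:feller}(ii), almost
surely we have, for all large $k$,
\[
W_kD_k^2\le\frac{k^2M_k^\beta}{T_k}\,\mathrm e^{-\lambda(\beta)k}
\le\mathrm e^{-\delta(\beta)k+o(k)}.
\]
Now $W_{k+1}-W_k=\mathrm e^{-\lambda(\beta)}W_kD_k$ and $\lambda(\beta)\ge0$, so
\[
\big|\sqrt{W_{k+1}}-\sqrt{W_k}\big|\le\frac{|W_{k+1}-W_k|}{\sqrt{W_k}}
\le\sqrt{W_k}\,|D_k|\le\mathrm e^{-\delta(\beta)k/2+o(k)}.
\]
These increments are summable. Thus $\sqrt{W_k}$ has a finite limit $L\ge0$, and summing
from $k$ onwards gives $|\sqrt{W_k}-L|\le\mathrm e^{-\delta(\beta)k/2+o(k)}$. We get (A)
if $L>0$, and (B) if $L=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:free}}\label{sec:cont}

Fix a realization for which the conclusion of Lemma \ref{lem:dich} holds at every
rational $\beta\in(1,\beta_0)$. For all real $\beta\in(1,\beta_0)$ define
\[
f(\beta)=\limsup_{k\to\infty}\frac1k\log Z_k(\beta),\qquad
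h(\beta)=\frac{\lambda(\beta)-f(\beta)}{\delta(\beta)}.
\]
By \eqref{ZM}, $0\le f(\beta)\le\beta\log2$. Each function $\log Z_k$ is convex by
H\"older's inequality, so $f$ is convex as well. Hence $f$ and $h$ are continuous on
$(1,\beta_0)$.

At a rational $\beta$, case (A) gives $h(\beta)=0$ and case (B) gives $h(\beta)\ge1$.
By continuity, $h$ maps the whole interval into the closed set $\{0\}\cup[1,\infty)$.
So either $h=0$ everywhere or $h\ge1$ everywhere. The latter would mean that
$f(\beta)\le\beta x_0-1$ throughout $(1,\beta_0)$, which is false for $\beta$ close to
$1$, since $f\ge0$ and $x_0<1$. Therefore $h=0$, and (A) holds at every rational
$\beta\in(1,\beta_0)$. This gives $\frac1k\log Z_k(\beta)\to\lambda(\beta)$, as
required. \qed

\end{document}
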